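\documentclass[aps,onecolumn,amsmath,letterpaper]{revtex4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Phase Separation, Charge Order, and Critical Endpoint of the Doped Falicov-Kimball Model at $T>0$:\\
Exact Strong-Coupling Global Phase Diagram in $d\geq2$ from Contour Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the spinless Falicov-Kimball model at strong coupling and small doping is derived rigorously, in $d=3$ and in every other dimension $d\geq2$. The result covers all temperatures of the order of the exchange energy $t^2/U$ and below, and all chemical potentials of the localized electrons. At large finite $U$, a first-order surface separates a metal almost free of localized electrons from a Mott insulator. The transition is proved whether the insulator is disordered, ordered, or critical. Below a temperature of order $t^2/U$, a part of this surface carries three coexisting phases: the metal and two charge-ordered phases. In the strong-coupling limit, the pressure is the larger of the pressures of an Ising antiferromagnet in a field and of a free Fermi gas of holes. This fixes the phase boundary, the coexisting densities, and a critical endpoint at which charge ordering meets phase separation. The proof combines a boundary inequality for the hole free energy with a contour argument that needs no cluster expansion in either phase.

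PACS numbers: 71.10.Hf, 71.10.Fd, 05.30.Fk, 64.60.De
\end{abstract}

\maketitle

\section{Introduction}

The Falicov-Kimball model (FKM) couples itinerant fermions to immobile ones by an on-site repulsion $U$ \cite{FK}. It serves as a model of mixed-valence compounds, of binary alloys, and of crystal formation \cite{GU}. Two tendencies compete in it. At half filling the localized electrons form a checkerboard, while doping drives the two species apart.

Sar\i yer, Hinczewski, and Berker \cite{SHB} calculated a global phase diagram of the $d=3$ spinless model (SFKM) from approximate renormalization-group recursions. It contains coexistence between disordered phases, coexistence between disordered and charge-ordered phases, and critical endpoints. The errors of the recursions are not controlled. The competition has also been studied in $d=\infty$ \cite{FGM,Letfulov,FL}.

Rigorous work has treated the two tendencies separately. Checkerboard order at the symmetric point goes back to Refs.~\cite{KL,BS}. At large $U$, with the Fermi level in the gap, perturbative methods give further ground states \cite{GJL,Kennedy} and low-temperature phases \cite{LM,MM,DFF}. For the doped model, Freericks, Lieb, and Ueltschi \cite{FLU} proved segregation of the ground state when a doping-dependent boundary energy exceeds a term of order $1/U$. The boundary energy was studied further in Refs.~\cite{Goldbaum,Ueltschi}. Reference \cite{FLU}, which is the closest earlier work, also bounds the free energy of a fixed configuration, and conjectures a first-order transition at $T>0$. The regime in which doping, exchange, and entropy are comparable lies outside all of these theorems.

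We solve that regime here. With unit hopping, it is the regime of temperatures $T\sim1/U$ and dopings of order $U^{-d/(d+2)}$. Theorem~1 proves a first-order metal-insulator surface at finite $U$ and locates it. Theorem~2 gives the limiting global phase diagram in terms of the Ising model, including a critical endpoint. Theorem~3 proves, at finite $U$, that long-range charge order extends up to the first-order surface.

The physical mechanism is the balance between a hole-rich polarized phase and an undoped one, proposed for the Hubbard and $t$-$J$ models in Refs.~\cite{Visscher,EKL}. The difficulty in a proof is that the first-order surface crosses the critical line of the insulator. Pirogov-Sinai theory \cite{PS,Zahradnik}, including its version for entropy-dominated phases \cite{BKL}, relies on convergent expansions for the competing phases, and none is available there. We keep the induction over volumes of Ref.~\cite{Zahradnik}, and replace the expansions by a penalty field and the variational principle.

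The model is defined in Sec.~II and the method is developed in Sec.~III. The phase diagram is derived in Sec.~IV and discussed in Sec.~V. Two one-particle estimates are proved in the Appendices.

\section{Spinless Falicov-Kimball Model}

On $\mathbb Z^d$, $d\geq2$, the Hamiltonian is
\begin{equation}
\mathcal H=t\sum_{\langle xy\rangle}(c_x^\dagger c_y+c_y^\dagger c_x)+U\sum_xn_xw_x-\mu\sum_xn_x-\nu\sum_xw_x ,
\end{equation}
where $n_x=c_x^\dagger c_x$ and $w_x\in\{0,1\}$ count conduction and localized electrons. We set $t=1$ and keep $\beta=1/T$ explicit. A site with $w_x=0$ is called \emph{vacant}. The \emph{doping} is $1-\langle n\rangle-\langle w\rangle$. Particle-hole symmetries \cite{KL} carry our results over to negative doping and to $U<0$.

For fixed $w$, the one-particle Hamiltonian is $h=2d-K+Uw$. Here $K=-\Delta$ is the lattice Laplacian, with symbol $\omega(k)=2\sum_j(1-\cos k_j)$. For $U>4d$, the spectrum of $h$ lies in the two bands $[-2d,2d]$ and $[U-2d,U+2d]$. Let $\Pi$ project on the lower band. In a box $Q$, its rank is the number of vacant sites. Tracing out the conduction electrons therefore gives $w$ the weight $\exp(\beta\mu|Q|+\sum_x\phi_x)$, where $\phi_x=u_x+g_x$ and
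\begin{equation}
\begin{split}
u_x&=\beta(\nu-\mu)w_x-\beta\langle x|h\Pi|x\rangle+\langle x|\ln(1+e^{-\beta(h-\mu)})(1-\Pi)|x\rangle,\\
g_x&=\langle x|\ln(1+e^{\beta(h-\mu)})\Pi|x\rangle .
\end{split}
\end{equation}
The term $u_x$ describes the undoped system, and $g_x\geq0$ describes the holes.

We place the Fermi level just below the top of the lower band, $\mu=2d-\varepsilon$. Writing $\int_k$ for the normalized integral over the Brillouin zone, define
\begin{equation}
p(\varepsilon)=\int_k(\varepsilon-\omega)_+\simeq\frac{\varepsilon^{1+d/2}}{(4\pi)^{d/2}\,\Gamma(2+d/2)},\qquad
n_h=\int_k\frac1{1+e^{\beta(\omega-\varepsilon)}} .
\end{equation}
These are the zero-temperature pressure and the density of free holes. The phase diagram is drawn in the variables
\begin{equation}
b=\beta/U,\qquad z=\beta(\nu-\mu),\qquad \kappa=\int_k\ln(1+e^{\beta(\varepsilon-\omega)})\geq\beta p(\varepsilon).
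\end{equation}
Throughout the paper, $A\geq1$ is an arbitrary fixed number, $\nu$ is arbitrary, and
\begin{equation}\label{regime}
0<\varepsilon\leq\varepsilon_0,\qquad T+1/U\leq A\,p(\varepsilon),
\end{equation}
with $\varepsilon_0=\varepsilon_0(d,A)$ sufficiently small. Constants $c,C,C_1$ depend only on $d$.

From now on $\phi_x$ is defined on the infinite lattice. By Lemma~1 below, it depends exponentially weakly on distant sites. It therefore defines an absolutely summable interaction, whose pressure $P$ equals $\lim|Q|^{-1}\ln\Tr e^{-\beta\mathcal H}-\beta\mu$.

We use the standard variational principle \cite{Georgii}. Among measures invariant under a given full-rank sublattice of translations, $P$ is the maximum of $\bar H+\langle\phi\rangle$. Here $\bar H$ is the entropy per site, and averages include an average over a period. The maximizers are exactly the invariant Gibbs states, and we call them \emph{phases}. Limits of phases along convergent parameters are phases. In any phase, the density conjugate to a field is a subgradient of the pressure. Finally, if $\Lambda$ is a finite union of period cells, the chain rule in lexicographic order gives the entropy inequalities
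\begin{equation}\label{entropy}
H(w_\Lambda|w_{\Lambda^c})\leq\bar H|\Lambda|\leq H(w_\Lambda).
\end{equation}

The reference model is the Ising antiferromagnet in a field, with pressure
\begin{equation}
I(b,z)=\lim_Q\frac1{|Q|}\ln\sum_w\exp\Big[z\sum_xw_x+b\sum_{\langle xy\rangle}(w_x-w_y)^2\Big].
\end{equation}
At fixed $b$, this function increases strictly from $0$ to $\infty$ with $z$.

\section{Contour Theory}

\subsection{Cells and Scales}

Let $r$ be the smallest even integer that is at least $\varepsilon^{-1/(9d+9)}$, and set
\begin{equation}
L=\beta^2,\qquad \sigma=(1+b)r^{d-1},\qquad \tau=\frac{\kappa r^d}{10d},\qquad \delta=e^{-\tau/4},\qquad \eta=\exp(-\varepsilon^{-1/(9d+9)}).
\end{equation}
Tile the lattice by \emph{cells} of side $r$. A cell has \emph{type} $0$ if all its sites are vacant, and type $1$ otherwise. We write $\bar a=1-a$, and let $M$ be the union of the type-$0$ cells.

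For a union of cells $Y$, $[Y]$ counts its cells and $[\partial Y]$ counts its boundary faces. As usual, $|Y|$ counts sites and $|\partial Y|$ counts boundary bonds. Distances are in the maximum norm, and $B(x,R)$ is the ball of radius $R$.

A phase invariant under cell translations is called \emph{$a$-pure} if a given cell has type $\bar a$ with probability at most $\delta$. We call $0$-pure phases \emph{metallic} and $1$-pure phases \emph{insulating}. Theorem~1(c) justifies these names.

Condition (\ref{regime}) and $p\leq C\varepsilon^2$ give $1+b\leq A\kappa$, $\beta\varepsilon\geq c(\beta/A)^{1/2}$, and $\beta\varepsilon\geq c/(A\varepsilon)$. Also $\ln\beta\leq\kappa+\ln(1/p)$. Hence, uniformly in the region (\ref{regime}),
\begin{equation}\label{scales}
U,\quad L/r,\quad \tau/\sigma,\quad \tau/\ln\beta,\quad \beta\varepsilon/\ln\beta\;\longrightarrow\;\infty\qquad\text{as }\varepsilon_0\to0 .
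\end{equation}
The symbol $\vartheta$ stands for any quantity bounded by $\beta^C(e^{-\beta\varepsilon}+\delta^{1/2})$. Every such quantity is smaller than $\eta$. We shall see that cutting a phase costs $O(\sigma)$ per face, while an interface costs at least $2\tau$ per face.

\begin{lemma}
(a) We have $u_x=zw_x+b(1-w_x)\sum_{y\sim x}w_y+v_x$ with $v_x=\sum_{n\geq0}v_{x,n}$. Here $v_{x,n}$ depends only on $w$ in $B(x,n)$, and $|v_{x,n}|\leq CbU^{-2}2^{-n}$. For $w\equiv0$, $u_x=0$ and $g_x=\kappa$.

(b) We have $0\leq g_x\leq\beta$. If $w=w'$ on $B(x,R)$, $R\geq1$, then $|g_x(w)-g_x(w')|\leq C\beta^3R^{d-1}e^{-cR/\beta}$.

(c) If $B(x,L)$ is vacant, then $|g_x-\kappa|\leq\vartheta$. If it contains no vacant cube of side $3r$, in particular if it meets only type-$1$ cells, then $g_x\leq\vartheta$.
\end{lemma}

The proof is in Appendix A. At most $CR^d|\partial Y|$ sites lie within distance $R$ of $\partial Y$. Summing Lemma~1 over $x$ therefore gives the following bounds.

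\begin{lemma}
Let $Y$ be a finite or cofinite union of cells, and let $w=w'$ on $Y$. Then $\sum_{x\in Y}|u_x(w)-u_x(w')|\leq C\sigma[\partial Y]$. The sites of $Y$ farther than $L$ from $\partial Y$ contribute at most $\vartheta[\partial Y]$ to $\sum_{x\in Y}|g_x(w)-g_x(w')|$. For either $a$,
\begin{equation}
\sum_{x\in Y}|\phi_x(w)-\phi_x(w')|\leq C\sigma[\partial Y]+\beta n_a ,
\end{equation}
where $n_a$ counts the sites $x$ within distance $L$ of $\partial Y$ for which $B(x,L)$ meets a cell of type $\bar a$ in $w$ or in $w'$.
\end{lemma}

\subsection{The Cost of an Interface}

The key one-particle estimate, proved in Appendix B, is a Berezin-Li-Yau inequality \cite{BLY} with a boundary term. It differs from that of Ref.~\cite{FLU} in two ways. Vacant sites outside $M$ receive no bulk term, and finite $U$ produces no error.

\begin{lemma}
If the set $\Lambda$ of vacant sites is finite, then
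\begin{equation}
\sum_x\big[g_x-\kappa1_M(x)\big]\leq-\Big(\frac{\kappa r^d}{4d}-\vartheta\Big)[\partial M]+\vartheta|\Lambda\setminus M| .
\end{equation}
\end{lemma}

This global bound can be localized to one interface.

\begin{lemma}
Let $D$ be a finite union of cells. Suppose that, within distance $3L$ of $\partial D$, the cells of $w$ have type $\bar a$ inside $D$ and type $a$ outside. Let $w'$ be $w$ reset to the constant $a$ on $D$. Let $w''$ be $w$ reset to $\bar a$ outside $D$. If $Y$ contains $D$ and the set $\mathcal N$ of sites within distance $L$ of $\partial D$, then
\begin{equation}
\sum_{x\in Y\setminus D}[\phi_x(w)-\phi_x(w')]+\sum_{x\in D}[\phi_x(w)-\phi_x(w'')]\leq-2\tau[\partial D].
\end{equation}
\end{lemma}

\pf By Lemma~2, the $u$ terms, and the $g$ terms with $x\notin\mathcal N$, contribute at most $C\sigma[\partial D]$. For $x\in\mathcal N$, the subtracted $g$ term is $\kappa1_M(x)$ up to $\vartheta$, by Lemma~1(c). Since $\kappa r^d/4d=5\tau/2$, it suffices to show that
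\begin{equation}\label{local}
\sum_{x\in\mathcal N}[g_x(w)-\kappa1_M(x)]\leq-\Big(\frac{\kappa r^d}{4d}-\vartheta\Big)[\partial D].
\end{equation}
On the cells farther than $2L$ from $\partial D$, reset $w$ to $\bar a$ inside $D$ and to $a$ outside. This changes the left side by at most $\vartheta[\partial D]$. Now $\partial M=\partial D$, and at most $CL^d|\partial D|$ vacant sites lie outside $M$. The sum of $g_x-\kappa1_M(x)$ over $x\notin\mathcal N$ is at least $-\vartheta[\partial D]$. Indeed, $g_x\geq0$ outside $M$, and Lemma~1(b) applies inside $M$. If $M=D$, Lemma~3 now gives (\ref{local}).

If $M=D^c$, place $k^d$ copies of the pattern on $D$ in a cubic array, with a fixed spacing that is a multiple of $r$ and leaves gaps larger than $6L$. Surround the array by a vacant margin, and put $w=1$ beyond it. Apply Lemma~3. The outer boundary contributes $O(k^{d-1})$ to both sides. Dividing by $k^d$ and letting $k\to\infty$ gives (\ref{local}). \epf

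\subsection{Contours}

Consider a configuration with finitely many cells of type $\bar a$. Link two faces of $\partial M$ if their distance is at most $4L$. The connected classes are the \emph{contours}. Each contour $\gamma$ is a cycle modulo $2$, so it is the boundary of a unique finite union of cells $D(\gamma)$. A cell has type $\bar a$ exactly when it lies in an odd number of these sets.

Any two sets $D=D(\gamma)$ and $D'=D(\gamma')$ are disjoint or nested. To see this, note that each contour lies entirely inside or entirely outside the set of the other. If both lie outside, $D\cap D'$ has no boundary and is empty. If only $\gamma'$ lies inside, the same holds for $D'\setminus D$. They cannot both lie inside, since $D\cup D'$ would then have no boundary.

Call $\gamma$ \emph{maximal} if $D(\gamma)$ is maximal under inclusion. The sets of the maximal contours are disjoint and cover all cells of type $\bar a$. Each of them satisfies the hypothesis of Lemma~4.

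A contour with $n$ faces is a connected set in a graph of degree at most $(CL)^d$, and it has diameter at most $5Ln$. Thus at most $\beta^{Cn}$ such contours have a given cell $\mathsf c$ in $D(\gamma)$, and $[D(\gamma)]\leq\beta^{Cn}$. By (\ref{scales}),
\begin{equation}\label{count}
\sum_{\gamma:\,D(\gamma)\supset\mathsf c}[D(\gamma)]\,e^{-\tau[\gamma]}\leq e^{-\tau/2}=\delta^2 .
\end{equation}

Let $\Lambda$ be a finite union of cells. Call $w$ \emph{$(\Lambda,a)$-admissible} if $w=a$ outside $\Lambda$, and every contour has $D(\gamma)\subset\Lambda$ and lies farther than $4L$ from $\partial\Lambda$. With $N(w)$ the number of cells of type $\bar a$, define for $s\geq0$
\begin{equation}
Z^a_s(\Lambda)=\sum_{w\ \rm admissible}\exp\Big[\sum_{x\in\Lambda}\phi_x(w)-sN(w)\Big].
\end{equation}
For growing cubes $Q$, admissibility constrains only a boundary layer, so $|Q|^{-1}\ln Z_0^a(Q)\to P$.

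\subsection{Stability of at Least One Phase}

Let $P_a(s)$ be the pressure of the infinite system with a penalty $s$ on each cell of type $\bar a$. Since $P_a(s)$ is bounded below, the phases of this system are $a$-pure for large $s$. Let $s_a\geq0$ be the least penalty for which an $a$-pure phase exists. It is attained because limits of phases are phases. For $s<s_a$, all phases have probability greater than $\delta$ of type $\bar a$. Integrating the derivative of the pressure gives
\begin{equation}\label{drop}
r^dP_a(s_a)\leq r^dP-\delta s_a .
\end{equation}

\begin{lemma}
For every finite union of cells, $Z^a_{s_a}(\Lambda)\leq\exp\big(P|\Lambda|-\delta s_a[\Lambda]+C_1\sigma[\partial\Lambda]\big)$.
\end{lemma}

\pf Draw $\xi$ from an $a$-pure phase at $s=s_a$. Let $(w,\xi)$ equal $w$ on $\Lambda$ and $\xi$ outside. Given $\xi_{\Lambda^c}$, the distribution in $\Lambda$ is proportional to $e^{\Psi(w|\xi)}$, where
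\begin{equation}
\Psi(w|\xi)=\sum_{x\in\Lambda}\phi_x(w,\xi)+\sum_{x\notin\Lambda}[\phi_x(w,\xi)-\phi_x(a,\xi)]-sN(w),
\end{equation}
and $N$ counts cells in $\Lambda$ only. Let $n(\xi)$ count the sites $x$ within distance $L$ of $\partial\Lambda$ for which $B(x,L)$ meets a type-$\bar a$ cell of $\xi$. Put $\mathcal E(\xi)=C\sigma[\partial\Lambda]+\beta n(\xi)$. Purity gives $\langle n(\xi)\rangle\leq CL^{2d}\delta|\partial\Lambda|$, so $\langle\mathcal E\rangle\leq C\sigma[\partial\Lambda]$. By Lemma~2, Eq.~(\ref{entropy}), and the variational principle,
\begin{equation}
\Big\langle\ln\sum_we^{\Psi(w|\xi)}\Big\rangle=H(\xi_\Lambda|\xi_{\Lambda^c})+\langle\Psi(\xi|\xi)\rangle\leq P_a(s)|\Lambda|+\langle\mathcal E\rangle .
\end{equation}
An admissible $w$ has only type-$a$ cells within $3L$ of $\partial\Lambda$. Two more uses of Lemma~2 then give
\[
\Psi(w|\xi)\geq\sum_{x\in\Lambda}\phi_x(w,a)-sN(w)-2\mathcal E(\xi).
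\]
Hence $\ln Z^a_s(\Lambda)\leq P_a(s)|\Lambda|+3\langle\mathcal E\rangle$, and (\ref{drop}) completes the proof. \epf

\begin{lemma}
At least one of $s_0,s_1$ is zero. Thus the SFKM has a metallic or an insulating phase. Moreover, for both $a$ and every finite union of cells,
\begin{equation}\label{upper}
Z^a_0(\Lambda)\leq\exp\big(P|\Lambda|+C_1\sigma[\partial\Lambda]\big).
\end{equation}
\end{lemma}

\pf Put $\alpha=\frac12\delta\min(s_0,s_1)$. We show by induction on $[\Lambda]$, for both $a$ together, that
\begin{equation}\label{induct}
Z_0^a(\Lambda)\leq\exp\big(P|\Lambda|-\alpha[\Lambda]+C_1\sigma[\partial\Lambda]\big).
\end{equation}
Large cubes then force $\alpha=0$, which proves the lemma.

The empty set is trivial. Fix $\Lambda$ and $a$, and write $s=s_a$. For an admissible $w$ and a maximal contour $\gamma$, let $N_\gamma$ count the type-$\bar a$ cells in $D(\gamma)$. Multiply the weight of $w$ by
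\begin{equation}
1=\prod_{\gamma\ \rm maximal}\big[e^{-sN_\gamma}+(1-e^{-sN_\gamma})\big],
\end{equation}
and expand. Let $\Gamma$ be the set of contours for which the second term is chosen. That term is at most $\min(1,s)[D(\gamma)]$. Put $\Lambda_\Gamma=\Lambda\setminus\bigcup_{\gamma\in\Gamma}D(\gamma)$.

Apply Lemma~4 successively to the contours of $\Gamma$. This splits $w$ injectively into a $(\Lambda_\Gamma,a)$-admissible configuration and one $(D(\gamma),\bar a)$-admissible configuration for each $\gamma\in\Gamma$. The factors $e^{-sN_\gamma}$ with $\gamma\notin\Gamma$ are exactly the penalty of the first configuration. Therefore
\begin{equation}
Z^a_0(\Lambda)\leq\sum_\Gamma Z^a_s(\Lambda_\Gamma)\prod_{\gamma\in\Gamma}\min(1,s)[D(\gamma)]\,e^{-2\tau[\gamma]}Z_0^{\bar a}(D(\gamma)).
\end{equation}
Use Lemma~5 for $\Lambda_\Gamma$, and the induction hypothesis for each $D(\gamma)\subsetneq\Lambda$. We have $[\partial\Lambda_\Gamma]\leq[\partial\Lambda]+\sum[\gamma]$, $2C_1\sigma\leq\tau$, and $\alpha\leq\delta s/2$. So $Z_0^a(\Lambda)$ is at most the right side of (\ref{induct}) times
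\begin{equation}
\Xi(\Lambda)=\sum_\Gamma e^{-\delta s[\Lambda_\Gamma]/2}\prod_{\gamma\in\Gamma}\min(1,s)[D(\gamma)]\,e^{-\tau[\gamma]},
\end{equation}
where we now sum over all families with disjoint $D(\gamma)\subset\Lambda$.

A given cell of $\Lambda$ is either uncovered or lies in exactly one $D(\gamma)$. Removing the cell in the first case, and $D(\gamma)$ in the second, Eq.~(\ref{count}) gives
\[
\Xi(\Lambda)\leq\big[e^{-\delta s/2}+\min(1,s)\delta^2\big]\max_{\Lambda'\subsetneq\Lambda}\Xi(\Lambda').
\]
The bracket is at most $1$, because $1-e^{-\delta s/2}\geq\min(1,s)\delta/4$. Since $\Xi(\emptyset)=1$, we get $\Xi\leq1$, and (\ref{induct}) follows. \epf

No mixing or analyticity of the insulator has been used. This is why the argument also applies on its critical line.

\section{Global Phase Diagram of SFKM}

We first locate the first-order surface at finite $U$. We then take the strong-coupling limit, and finally return to finite $U$ to establish charge order.

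\subsection{The First-Order Surface}

\begin{theorem}
For every $(T,U,\mu)$ in the region (\ref{regime}), the following hold.

(a) For all $\nu$,
\begin{equation}\label{pressure}
\big|P-\max\{I(b,z),\kappa\}\big|\leq CbU^{-2}+\eta .
\end{equation}

(b) There is a unique $\nu_c$ such that a metallic phase exists exactly for $\nu\leq\nu_c$ and an insulating phase exists exactly for $\nu\geq\nu_c$. With $z_c=\beta(\nu_c-\mu)$,
\begin{equation}\label{surface}
|I(b,z_c)-\kappa|\leq CbU^{-2}+\eta .
\end{equation}

(c) A metallic phase has $\langle w\rangle\leq\eta$ and doping within $\eta$ of $n_h$. An insulating phase has $\langle w\rangle\geq\varepsilon^{1/9}$ and doping within $\eta$ of $0$. In particular, the transition at $\nu_c$ is first order.
\end{theorem}

\pf By definition, $\langle w\rangle\leq\delta$ in a metallic phase, and $\langle w\rangle\geq(1-\delta)r^{-d}\geq\varepsilon^{1/9}$ in an insulating one. The sets of $\nu$ for which these phases exist are closed, and by Lemma~6 they cover the real line. Since $\langle w\rangle\to0,1$ as $\nu\to-\infty,+\infty$, neither set is empty. By convexity of $P$, the density is nondecreasing in $\nu$, whichever phases are chosen. The two sets are therefore half-lines with one common point $\nu_c$.

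The trial state $w\equiv0$ gives $P\geq\kappa$. Lemma~1(a) and $g_x\geq0$ give $P\geq I-CbU^{-2}$.

In an insulating phase, $\langle g\rangle\leq\vartheta+C\beta L^d\delta$ by Lemma~1. If one exists, it follows that $P\leq I+CbU^{-2}+\vartheta$.

In a metallic phase, $\bar H\leq C\delta\ln(1/\delta)$, $\langle g\rangle\leq\kappa+\vartheta$, and $\langle u\rangle\leq(z_++Cb)\delta$. Comparing with the trial state $w\equiv1$, which gives $P\geq z-CbU^{-2}$, we find $z\leq C\beta$. Hence $P\leq\kappa+\vartheta$. These bounds prove (\ref{pressure}). At $\nu_c$ both upper bounds hold, which proves (\ref{surface}).

For the doping, let $q_x=\langle x|(1+e^{-\beta(h-\mu)})^{-1}\Pi|x\rangle$. The conduction density at $x$ is $\langle x|\Pi|x\rangle-q_x$, up to an upper-band term of size $\vartheta$. The rank of $\Pi$ in boxes and its locality (Appendix A) show that $\langle x|\Pi|x\rangle$ has mean $1-\langle w\rangle$. So the doping is $\langle q\rangle$ up to $\vartheta$. In an insulating phase, use $0\leq q_x\leq g_x$. In a metallic phase, use that $q_x$ obeys the bound in Lemma~1(b) and equals $n_h$ for $w\equiv0$. \epf

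\subsection{The Strong-Coupling Limit and the Critical Endpoint}

\begin{theorem}
Let $\varepsilon\to0$ with $b\to b_*\in[0,\infty)$ and $\beta p(\varepsilon)\to\kappa_*\in(0,\infty)$.

(a) If $z\to z_*$, then $P\to\max\{I(b_*,z_*),\kappa_*\}$.

(b) The transition point $z_c$ tends to the unique root of $I(b_*,z)=\kappa_*$.

(c) If $z\to z_*$ with $\nu\geq\nu_c$, every limit point of translation-averaged insulating phases is a Gibbs state of the Ising antiferromagnet at $(b_*,z_*)$. This includes the insulators that coexist with the metal.

(d) The doping of the metal is asymptotic to $(1+d/2)p(\varepsilon)/\varepsilon$.
\end{theorem}

\pf Condition (\ref{regime}) holds with a fixed $A$, and $U,\beta\to\infty$. By dominated convergence,
\[
\kappa-\beta p=\int_k\ln(1+e^{-\beta|\omega-\varepsilon|})\to0 .
\]
Parts (a) and (b) now follow from Theorem~1. In an insulating phase, $\bar H$ plus the mean Ising log-weight per site is at least $P-CbU^{-2}-\vartheta\geq I-o(1)$. Entropy is unchanged by averaging over translations and is upper semicontinuous. Any limit point therefore maximizes the Ising variational principle, which is (c). Finally, $\beta\varepsilon\to\infty$ gives $n_h\simeq p'(\varepsilon)\simeq(1+d/2)p/\varepsilon\gg\eta$, which is (d). \epf

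We drop the stars when describing the limiting diagram. It is summarized in Table~I. The whole Ising phase diagram survives in the region $\kappa<I(b,z)$, and is cut off by the first-order surface $\kappa=I(b,z)$.

\begin{table}[h]
\begin{tabular}{llll}
\hline\hline
Region & Phases & $\langle w\rangle$ & Doping\\
\hline
$\kappa>I(b,z)$ & disordered metal & $0$ & $n_h$\\
$\kappa<I(b,z)$ & Ising phases at $(b,z)$ & $\partial_zI$ & $0$\\
$\kappa=I(b,z)$ & metal and Ising phases coexist\quad & $0$ and $\partial_zI$\quad & $n_h$ and $0$\\
$z=0$, $b=2J_c$, $\kappa<\kappa_E$\quad & critical insulator & $1/2$ & $0$\\
$z=0$, $b=2J_c$, $\kappa=\kappa_E$ & critical endpoint & $0$ and $1/2$ & $n_h$ and $0$\\
\hline\hline
\end{tabular}
\caption{The limiting global phase diagram. Where $I$ is not differentiable, $\partial_zI$ means a subgradient.}
\end{table}

At $z=0$, flipping one sublattice turns the reference model into the Ising ferromagnet with coupling $J=b/2$. Denote its pressure, spontaneous magnetization, and critical coupling by $\psi(J)$, $m(J)$, and $J_c$. Then $I(b,0)=db/2+\psi(b/2)$. All translation-invariant Gibbs states of the ferromagnet are mixtures of the plus and minus states \cite{Bodineau}. Along the coexistence line $\kappa=I(b,0)$, Theorem~2(c) therefore gives for the insulator
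\begin{equation}
\lim_{|x|\to\infty}\;\lim_{\varepsilon\to0}\;(-1)^{x_1+\dots+x_d}\,\big\langle(2w_0-1)(2w_x-1)\big\rangle=m(b/2)^2 .
\end{equation}
This order parameter is zero for $b\leq2J_c$, positive for $b>2J_c$, and continuous at $2J_c$ \cite{Yang,ADS}. The density jump stays equal to $1/2$ throughout. A line of second-order transitions thus terminates on the first-order surface, with the metal as the spectator phase. The critical endpoint is at
\begin{equation}
T_E=\frac{t^2}{2J_cU},\qquad \nu=\mu,\qquad \kappa_E=dJ_c+\psi(J_c).
\end{equation}
In $d=2$, Onsager's solution \cite{Yang} gives $T_E=t^2/[U\ln(1+\sqrt2)]$ and $\kappa_E=\ln(1+\sqrt2)+\frac12\ln2+2G/\pi$, where $G$ is Catalan's constant. In $d=3$, the published estimate $J_c\approx0.22165$ \cite{FXL} gives $T_E\approx2.256\,t^2/U$.

In the plane of localized density and doping, the tie lines join $(\partial_zI,0)$ to $(0,n_h)$. For $d=3$, $p\simeq\varepsilon^{5/2}/15\pi^2$, so the metallic end is at
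\begin{equation}\label{binodal}
n_h\simeq\frac{[15\pi^2\,T\,I(b,z)]^{3/5}}{6\pi^2}.
\end{equation}
For $b=0$, that is, for $1/U\ll T\ll1$, the insulator is a random alloy of some density $\rho$, and $I=-\ln(1-\rho)$. The coexistence of dense and dilute disordered phases is then driven by entropy, and (\ref{binodal}) is fully explicit.

\subsection{Charge Order up to the First-Order Surface}

Let $w^+$ be one of the two checkerboard configurations.

\begin{theorem}
There is $C_*=C_*(d)$ such that the following hold in the region (\ref{regime}), with $\Theta=C_*(1+bU^{-2})$.

(a) If $\nu\geq\nu_c$ and $b-|z|/2d\geq\Theta$, there is an insulating phase in which $w_x=w_x^+$ with probability at least $3/4$ at every site. Its unit translate is a second charge-ordered phase.

(b) If $(d+1)\Theta\leq\kappa\leq2db-(d+1)\Theta$, these two phases coexist with the metal at $\nu=\nu_c$.
\end{theorem}

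\pf Fix $w=w^+$ outside a cube $Q$ of cells, and use the weights $\exp\sum_x[\phi_x(w)-\phi_x(w^+)]$. Contours are taken with $a=1$. Set $\chi_x=+1$ if $w_x=w_x^+$, and $\chi_x=-1$ otherwise. We first erase metallic droplets, and then apply Dobrushin's shift argument \cite{Dobrushin}.

\emph{Erasing a droplet.} Fix $\gamma$ with $D=D(\gamma)\subset Q$. Fix also an exterior configuration with no type-$0$ cell within $3L$ of $\gamma$. Let $W_0$ be the total weight of the $(D,0)$-admissible fillings of $D$. Let $W_+$ be the total weight of the fillings that have no type-$0$ cell within $3L$ of $\gamma$ and equal $w^+$ at the sites adjacent to $D^c$. We claim that
\begin{equation}\label{erase}
W_0\leq e^{-\tau[\gamma]}W_+ .
\end{equation}
Let $w'$ be the exterior configuration completed by $1$ on $D$, and put $R=\sum_{x\notin D}[\phi_x(w')-\phi_x(w^+)]-\sum_{x\in D}\phi_x(w^+)$. Lemma~4 and (\ref{upper}) give
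\[
\ln W_0\leq R+P|D|-(2\tau-C_1\sigma)[\gamma].
\]

To bound $W_+$ from below, draw $\xi$ from an insulating phase, which exists since $\nu\geq\nu_c$. In $\xi_D$, fill completely each type-$0$ cell within $3L$ of $\gamma$. Then reset the sites adjacent to $D^c$ to $w^+$. The result is a random filling counted in $W_+$. By the Gibbs inequality, $\ln W_+$ is at least its entropy plus its mean log-weight.

The sample $\xi_D$ can be recovered from the filling, the overwritten boundary values, and the list of filled cells. By (\ref{entropy}), the entropy is thus at least $\bar H|D|-(\ln2+\vartheta)|\partial D|$. On average, at most $(1+\vartheta)|\partial D|$ sites are changed. Since $|z|\leq2db$, the $u$ terms in $D$ lose at most $C\sigma[\gamma]$ on average, compared with $\xi$. The $g$ terms lose at most $\vartheta[\gamma]$. For this, use Lemma~1(b) beyond distance $5L$ from $\gamma$, and use $g_x\geq0$ and $\langle g_x(\xi)\rangle\leq\vartheta$ closer to $\gamma$. By Lemma~2, the terms outside $D$ differ from those of $w'$ by at most $C\sigma[\gamma]$. Hence $\ln W_+\geq R+P|D|-C\sigma[\gamma]$, and (\ref{erase}) follows.

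By (\ref{erase}) and (\ref{count}), a given cell lies in the set $D(\gamma)$ of a maximal contour with probability at most $\delta^2$.

\emph{Shifting a domain.} For finite $V\subset Q$, let $\mathcal F_V$ be the event that $\chi=-1$ on the inner boundary of $V$, $\chi=+1$ on its outer boundary, and no type-$0$ cell lies within $5L/2$ of $\partial V$. Let $e$ be the lattice direction with the fewest bonds in $\partial V$. For $w\in\mathcal F_V$, define $\hat w=w$ outside $V$. For $x\in V$, put $\hat w_x=w_{x-e}$ if $x-e\in V$, and $\hat w_x=w_x^+$ otherwise. This map is injective on $\mathcal F_V$.

Let $\chi^{\rm in}$ equal $\chi$ on $V$ and $-1$ elsewhere. Let $\chi^{\rm out}$ equal $\chi$ off $V$ and $+1$ on $V$. Then $\hat\chi_x=-\chi^{\rm out}_x\chi^{\rm in}_{x-e}$. Together, $\chi^{\rm in}$ and $\chi^{\rm out}$ have exactly $|\partial V|$ fewer sign changes than $\chi$. So $\hat w$ has at least $|\partial V|$ more unlike bonds than $w$. The particle number changes by at most $|\partial V|/2d$.

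For the remaining terms, compare $x$ with itself outside $V$, and $x$ with $x+e$ inside $V$. By Lemma~1(a), the $v$ terms change by at most $CbU^{-2}|\partial V|$. Every $y$ has $w_y\in\{\hat w_y,\hat w_{y+e}\}$. A vacant cube of side $3r$ in $\hat w$ would therefore contain a type-$0$ cell of $w$. Thus Lemma~1(c) applies to both configurations within $L+2$ of $\partial V$, and Lemma~1(b) applies farther away. The $g$ terms change by at most $\vartheta|\partial V|$. For $C_*$ large,
\begin{equation}\label{shift}
{\rm Prob}(\mathcal F_V)\leq\exp\big[-(b-|z|/2d-CbU^{-2}-1)|\partial V|\big]\leq e^{-C_*|\partial V|/2}.
\end{equation}

\emph{Combining the two steps.} Suppose that $\chi_x=-1$ and that $x$ lies in no maximal $D(\gamma)$. Reset $\chi$ to $+1$ on all these sets. Let $V$ be the resulting minus cluster of $x$, with its holes filled. Let $\Gamma$ be the set of maximal contours within $3L$ of $\partial V$.

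For fixed $V$ and $\Gamma$, apply (\ref{erase}) successively to the contours of $\Gamma$. The new configurations lie in $\mathcal F_V$. Indeed, the inner boundary of $V$ meets no $D(\gamma)$, and outer boundary sites in some $D(\gamma)$ have been reset to $w^+$. Also, a cell of $D(\gamma)$ within $5L/2$ of $\partial V$ is within $3L$ of $\gamma$, and then $\gamma\in\Gamma$.

By (\ref{count}), the sum of $\prod_{\gamma\in\Gamma}e^{-\tau[\gamma]}$ over $\Gamma$ is at most $\exp(CL^d\delta^2|\partial V|)\leq e^{|\partial V|}$. At most $C^n$ sets $V\ni x$ with $|\partial V|=n$ are connected and have connected complement. Therefore
\begin{equation}
{\rm Prob}(\chi_x=-1)\leq\delta^2+\sum_{n\geq2d}(Ce^{1-C_*/2})^n\leq\tfrac14 .
\end{equation}
Average over the cell translations that keep the origin in $Q$, and let $Q$ grow. Any limit is a Gibbs state invariant under cell translations, and hence a phase. It is insulating, and it retains the last bound because $r$ is even. This proves (a).

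For (b), put $f(z)=\max\{0,\,db+z/2,\,z\}$. Distributing the field over the bonds gives $f\leq I\leq f+\ln2$. By (\ref{surface}), $|f(z_c)-\kappa|\leq\Theta$. So $d\Theta\leq f(z_c)\leq2db-d\Theta$, which is equivalent to $b-|z_c|/2d\geq\Theta$. Now apply (a). \epf

In the original units, the three-phase region is $CT+CU^{-3}\leq p(\varepsilon)\leq2d/U-CT-CU^{-3}$, up to an exponentially small correction to $p$.

The value $2d/U$ is asymptotically sharp. Each vacant site has at most $2d$ unlike bonds. Comparing any phase with $w\equiv1$ therefore gives $(z-2db)(1-\langle w\rangle)\leq\ln2+CbU^{-2}+\langle g\rangle$. If $Up$ stays above $2d$ by a fixed margin and $UT\to0$, $U\to\infty$, the insulator at $\nu_c$ has $\langle w\rangle\to1$. This is the segregated regime of Ref.~\cite{FLU}.

\section{Conclusion}

We have determined the global phase diagram of the strongly coupled, lightly doped SFKM in all dimensions $d\geq2$. At finite $U$, a first-order surface separates the metal from the insulator throughout the region (\ref{regime}), at the location (\ref{surface}). Charge order reaches this surface up to temperatures of order $t^2/U$. In the strong-coupling limit, the pressure, the tie lines, and the critical endpoint are given exactly by the Ising model and the free Fermi gas.

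Three features obtained approximately in Ref.~\cite{SHB} are thereby established in this regime: coexistence of dense and dilute disordered phases, coexistence of charge-ordered and disordered phases, and a critical endpoint. Their arrangement differs from the approximate one. The ordered phases are undoped, they are centered on $\langle w\rangle=1/2$, and their ordering temperature decreases as $t^2/U$.

The results have definite limits. The threshold $\varepsilon_0$ is small and has not been optimized, and weak and intermediate couplings are not covered. The critical endpoint is proved for the limiting diagram. At finite $U$, we prove the first-order surface and the ordered region, but not that the ordering transition is continuous. We also do not resolve the longer-period insulators that occur near $|z|=2db$ at much lower temperatures \cite{Kennedy,MM}.

\appendix

\section*{APPENDIX A: LOCALITY OF THE EFFECTIVE INTERACTION}

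We prove Lemma~1. Part (a) is the usual strong-coupling expansion \cite{GJL,Kennedy}. Represent the two matrix elements in $u_x$ by resolvent integrals over the circles $|\zeta|=U/2$ and $|\zeta-U|=U/2$. Expand $(\zeta-h)^{-1}$ in the hopping. On both circles, $|\zeta-Uw_y|\geq U/2$. There are at most $(2d)^{2n}$ closed walks of length $2n$ from $x$, and they stay in $B(x,n)$.

For $\langle x|h\Pi|x\rangle$, the term $n=0$ vanishes, and the term $n=1$ is $-U^{-1}(1-w_x)\sum_{y\sim x}w_y$. The $n$th term is at most $(U/2)(4d/U)^{2n}$ in absolute value. For the upper band, the $n$th term is at most $2e^{-\beta(U/2-2d)}(4d/U)^{2n}$. These bounds give (a). The same expansion shows that $\langle x|\Pi|x\rangle$ is exponentially local.

For (b), note that $0\leq g_x\leq\ln(1+e^{\beta\varepsilon})\leq\beta$. Write $g_x$ as a resolvent integral over the rectangle at distance $1/\beta$ from $[-2d,2d]$. The function $\ln(1+e^{\beta(\zeta-\mu)})$ is analytic inside it and bounded by $C\beta$ on it. The Combes-Thomas bound \cite{CT}, which is uniform in the potential, gives
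\[
|\langle x|(\zeta-h)^{-1}|y\rangle|\leq C\beta e^{-c|x-y|/\beta}.
\]
The same bound holds for the restriction of $h$ to $B(x,R)$. By the resolvent identity, the two diagonal elements at $x$ differ by a sum over $CR^{d-1}$ boundary bonds, each term being at most $C\beta^2e^{-cR/\beta}$. The restriction is the same for $w$ and $w'$, which proves (b). The argument applies equally to $q_x$.

For (c) and for Appendix B we need two elementary facts. First, suppose that $\varphi$ vanishes at some site of a box with sides at most $3r$. The Schwarz inequality along paths gives
\begin{equation}\label{poincare}
\sum_{x\in\rm box}\varphi_x^2\leq Cr^{d+1}\sum_{\langle xy\rangle\subset\rm box}(\varphi_x-\varphi_y)^2 .
\end{equation}
Second, suppose that the vacant set $\Lambda$ is finite, and let $K_\Lambda$ be the restriction of $K$ to $\Lambda$. The lower band then consists of $|\Lambda|$ eigenvalues. By the minimax principle, each is at most the corresponding eigenvalue of $2d-K_\Lambda$. With the decreasing function $F(\lambda)=\ln(1+e^{\beta(\varepsilon-\lambda)})$,
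\begin{equation}\label{interlace}
\sum_xg_x\leq\Tr F(K_\Lambda),\qquad g_x\leq F(\min{\rm spec}\,K_\Lambda).
\end{equation}

The first claim of (c) follows from (a) and (b). For the second, reset $w$ to $1$ outside $B(x,L)$, which changes $g_x$ by at most $\vartheta$. No vacant cube of side $3r$ remains. By (\ref{poincare}), $K_\Lambda\geq cr^{-d-1}\geq2\varepsilon$, and so $g_x\leq F(2\varepsilon)\leq e^{-\beta\varepsilon}$.

\section*{APPENDIX B: BOUNDARY INEQUALITY FOR THE HOLES}

We prove Lemma~3. Put $\mathsf v=r^d[\partial M]$. The main step is the bound
\begin{equation}\label{zeroT}
\Tr(E-K_\Lambda)_+\leq p(E)\,\big(|M|-\mathsf v/4d\big),\qquad 0<E\leq2\varepsilon .
\end{equation}
In its proof, $p=p(E)$, which is comparable to $E^{1+d/2}$.

Let $S$ be the union of the cells that have a face in $\partial M$. Put $M^\circ=M\setminus S$ and $R=\mathbb Z^d\setminus M^\circ$. Then
\[
|S|\leq2\mathsf v,\qquad |M^\circ|\leq|M|-\mathsf v/2d,\qquad |\partial M^\circ|\leq2d\,\mathsf v .
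\]
Let $\varphi_j$ be real orthonormal eigenfunctions of $K_\Lambda$ for the eigenvalues $\lambda_j<E$, extended by zero. Let $\varrho$ project on their span. With $G_\pm=(K-E)_\pm\geq0$ and $X=\Tr G_+\varrho$,
\begin{equation}\label{split}
\Tr(E-K_\Lambda)_+=\Tr G_-\varrho-X .
\end{equation}

\emph{Weight near the interface.} Each cell of $S$ contains an occupied site, or shares a face with a cell of $S$ that does. By (\ref{poincare}),
\[
\Tr1_S\varrho\leq Cr^{d+1}\sum_j\sum_{\langle xy\rangle\subset S}(\varphi_{j,x}-\varphi_{j,y})^2 .
\]
Split each $\varphi_j$ into its Fourier components with $\omega\leq2E$ and with $\omega>2E$. By Bessel's inequality, the first parts contribute at most $\int_k\omega\,1_{\omega\leq2E}\leq Cp$ per bond. The second parts contribute at most $2X$ in total, since $\omega\leq2(\omega-E)$ there. Thus
\begin{equation}
\Tr1_S\varrho\leq Cr^{d+1}(\mathsf vp+X).
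\end{equation}

\emph{Weight outside the metal.} Let $\theta=1_{M^c}$. The eigenvalue equation gives
\begin{equation}
\langle\theta\varphi_j,(K-\lambda_j)\theta\varphi_j\rangle=\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2\varphi_{j,x}\varphi_{j,y}\leq d\sum_{x\in S}\varphi_{j,x}^2 .
\end{equation}
The function $\theta\varphi_j$ vanishes somewhere in every cell. By (\ref{poincare}) and $E\ll r^{-d-1}$, the left side is at least $cr^{-d-1}\|\theta\varphi_j\|^2$. Summing over $j$, and using $R=M^c\cup S$,
\begin{equation}\label{mass}
Y\equiv\Tr1_R\varrho\leq Cr^{2d+2}(\mathsf vp+X).
\end{equation}

\emph{Bulk and cross terms.} Decompose $G_-$ into blocks on $M^\circ$ and $R$. Since $\varrho$ is a projection and $0\leq G_-\leq E$,
\begin{equation}
\Tr G_-\varrho\leq p|M^\circ|+EY+2\|1_RG_-1_{M^\circ}\|_2\,Y^{1/2},
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Let $G(y)$ be the convolution kernel of $G_-$. Plancherel's identity gives $\sum G(y)^2\leq CE^{2+d/2}$ and $\sum|y|^2G(y)^2\leq CE^{1+d/2}$. A translation by $y$ moves at most $d|y||\partial M^\circ|$ sites out of $M^\circ$. Therefore, by the Schwarz inequality,
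\begin{equation}
\|1_RG_-1_{M^\circ}\|_2^2\leq C\mathsf v\sum_y|y|G(y)^2\leq CE^{1/2}\mathsf vp .
\end{equation}
The cross term is then at most $E^{1/4}(C\mathsf vp+Y)$. With (\ref{split}) and (\ref{mass}),
\begin{equation}
\Tr(E-K_\Lambda)_+\leq p|M^\circ|+CE^{1/4}r^{2d+2}(\mathsf vp+X)-X .
\end{equation}
Our choice of $r$ gives $E^{1/4}r^{2d+2}\leq C\varepsilon^{1/36}$, and (\ref{zeroT}) follows.

\emph{Positive temperature.} We have $F(\lambda)=\int(E-\lambda)_+F''(E)\,dE$ with $F''>0$, and hence $\kappa=\int p(E)F''(E)\,dE$. For $E>2\varepsilon$, Eq.~(\ref{split}) gives the plain Berezin bound $\Tr(E-K_\Lambda)_+\leq p(E)|\Lambda|$. Since $p(E)\leq E$, this range contributes to $\kappa$ an amount
\[
\kappa'\leq\int_{2\varepsilon}^\infty E\,\beta^2e^{-\beta(E-\varepsilon)}dE=(1+2\beta\varepsilon)e^{-\beta\varepsilon}.
\]
Integrating over $E$ and using (\ref{interlace}), we obtain
\begin{equation}
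\sum_xg_x\leq(\kappa-\kappa')\big(|M|-\mathsf v/4d\big)+\kappa'|\Lambda|
=\kappa|M|-(\kappa-\kappa')\frac{\mathsf v}{4d}+\kappa'|\Lambda\setminus M| ,
\end{equation}
which is Lemma~3.

\end{document}
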